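# Primary decomposition of powers of generalized binomial edge ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauh and Ay proved that the generalized binomial edge ideal $J$ of a graph is radical and found its primary decomposition. We find a primary decomposition and all associated primes of $J^2$, for every graph and every number $m$ of rows (in characteristic $\ne2$ if $m\ge3$). The embedded primes come from outerplanar blocks of induced subgraphs. For $m=2$ it follows that $J^2=J^{(2)}$ if and only if the graph is net-free, which settles the case of squares in a question of Ene, Rinaldo and Terai. For $m\ge3$ we prove that $J^t=J^{(t)}$ for all $t$ if and only if the graph is a forest.

## 1. Introduction

Let $K$ be a field, $m\ge2$, and $G$ a simple graph on a finite set $V$. Let $R=K[x_{iv}:1\le i\le m,\ v\in V]$. Write $x_v$ for the $v$-th column of $(x_{iv})$ and $\mathfrak m_v$ for the ideal of its entries. For $C\subseteq V$, let $I_C$ and $D_C$ be the ideals of $2$-minors and $3$-minors of the columns in $C$. The *generalized binomial edge ideal* is $J=J_G=\sum_{e\in E(G)}I_e$.

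### 1.1. Previous results

Rauh and Ay [RA, R] constructed a Gröbner basis of $J$ and proved
$$J=\bigcap_W P_W,\qquad P_W=\sum_{v\notin W}\mathfrak m_v+\sum_{C\text{ component of }G[W]}I_C. \tag{1}$$
Here $W$ runs over the sets such that every $v\notin W$ has neighbours in at least two components of $G[W]$. These $P_W$ are the minimal primes. The case $m=2$ is in [HHHKR, O1]. Later work treated pairs of graphs [EHHQ] and strengthened radicality to the Cartwright–Sturmfels property [CDW].

Much less is known about the extension of (1) to powers. The minimal components of $J^t$ intersect in the symbolic power $J^{(t)}=\bigcap_WP_W^{(t)}$, so the problem is to find the embedded components.

* For $m\ge3$, complete graphs are classical [BV, Ch. 10]. Shen and Zhu [SZ] proved $J^t=J^{(t)}$ for paths.
* For $m=2$, equality for all $t$ is known for complete multipartite graphs [O2], closed graphs [EnH], Cohen–Macaulay net-free block graphs [ERT], and several families including caterpillars, net-free generalized caterpillars and pendant cliques graphs [JBR1, JBR2].

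A *net* is a triangle with a pendant edge at each vertex, and *net-free* means having no induced net. For $m=2$, Ene, Rinaldo and Terai showed that an induced net obstructs equality. They asked whether it is the only obstruction [ERT, Question 5.6], and checked this for $t=2$ on graphs with at most eight vertices.

The recent preprint [X] studies the equality for $m=2$ through $d$-sequences. I have had access only to part of its introduction, so particular families or examples below may also occur there.

### 1.2. The square

Grade $R$ by $\mathbb N^V$, according to the degree in each column. "Homogeneous" always refers to this grading.

For a family of disjoint subsets $C$ of $V$, the *collapse* of the family is the ring map that sends $x_v$ to a new vector of variables $y_C$ if $v\in C$, and sends all other columns to $0$. For a graph $H$ on a subset of $V$, let $\rho_H$ be the collapse of its components.

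A *block* is a bridge or a maximal 2-connected subgraph. If $B$ is a block of $H$, the vertices $b\in B$ lie in distinct components of $H-E(B)$, called *branches*. Put $\tau_B=\rho_{H-E(B)}$, and write $y_b$ for the vector of the branch containing $b$.

**Admissible pairs.** Let $B$ be a block of $G[W]$ with $|B|\ge3$. The pair $(W,B)$ is *admissible* if

* $m\ge3$ and $B$ is outerplanar, or
* $m=2$, $B$ is a triangle, and no branch is a single vertex.

Its *parts* are the components of $G[W]-E(B)$ if $|B|=3$, and the components of $G[W]$ otherwise. A part is *bare* if it is contained in $B$. Define the prime ideal
$$P_{W,B}=\sum_{v\notin W\setminus B}\mathfrak m_v+\sum_{C\text{ a part}}I_{C\setminus B}.$$

Order the vertices $b_1,\dots,b_r$ of $B$ along its outer cycle. For a polynomial $g$ define the $m\times m$ matrix
$$\omega(g)=\Big(\sum_{s<s'}\frac{\partial^2g}{\partial y_{i,b_s}\,\partial y_{j,b_{s'}}}\Big)_{i,j}\ \Big|_{\,y_{b_1}=\dots=y_{b_r}=y}.$$
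On homogeneous polynomials of degree $1$ in each column of $B$, put $\theta_{W,B}=\tau_B$ if $|B|=3$, and $\theta_{W,B}=\omega\tau_B$ if $|B|\ge4$. In other degrees put $\theta_{W,B}=0$. Let $\mathfrak q_{W,B}$ be the largest homogeneous ideal contained in $\ker\theta_{W,B}$.

**Essential pairs.** A vertex $v\notin W$ is *extending* if $(W+v,B')$ is admissible for $B'=B$ or $B'=B+v$. It *joins* those parts of $(W,B)$ that lie in the part of $(W+v,B')$ containing $v$. Let $\Gamma$ be the set of parts that occur as the only non-bare part joined by some extending vertex. The pair is *essential* if:

* **(E1)** every extending vertex joins two non-bare parts, or joins a bare part and a part disjoint from $B$;
* **(E2)** if $m\ge3$, then $|\Gamma|\le\gamma_m(|B|)$.

The constants $\gamma_m(r)$ do not depend on $G$. Put $\gamma_m(3)=m-3$. For $r\ge4$, consider the nonzero alternating $m\times m$ matrices $z(y)$ of forms of degree $r-2$ with $z(y)y=0$. Then $\gamma_m(r)$ is the largest number of generic points at which such a matrix can vanish. Generic points have algebraically independent coordinates, and $z$ may have coefficients in the field they generate. For example, $\gamma_3(r)=\binom{r-1}2-1$.

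**Theorem 1.** *Assume $m=2$ or $\operatorname{char}K\ne2$. For every graph $G$,*
$$J^2=\bigcap_WP_W^{(2)}\ \cap\bigcap_{(W,B)\text{ essential}}\mathfrak q_{W,B},$$
*where the first intersection is indexed as in (1). Each $\mathfrak q_{W,B}$ is $P_{W,B}$-primary. The embedded primes of $J^2$ are exactly the $P_{W,B}$ with $(W,B)$ essential.*

**Corollary 2.** *Let $m=2$ and let $K$ be any field. An admissible pair is essential if and only if every $v\notin W$ has neighbours in at least two components of $G[W]-E(B)$. Moreover, $J^2=J^{(2)}$ if and only if $G$ is net-free.*

Unlike (1), the answer depends on $m$. Let $G$ be a triangle $B$ with a path $b,v,w$ attached at $b\in B$. For $m=2$ there is no embedded prime. For $m=3$ there is one, namely $P_{V,B}$. For $m\ge4$ there is a second, $P_{B+w,B}$.

### 1.3. All powers

**Theorem 3.** *Let $K$ be any field.*

1. *If $m\ge3$, then $J^t=J^{(t)}$ for all $t$ $\iff$ $J^2=J^{(2)}$ $\iff$ $G$ is a forest.*
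2. *If $m=2$ and $G$ is a block graph (all blocks are complete), then $J^t=J^{(t)}$ for all $t$ if and only if $G$ is net-free. In particular, equality holds for all forests.*

Part 1 completes the classification for $m\ge3$. Part 2 removes the Cohen–Macaulay hypothesis from the corresponding equivalence in [ERT, Theorem 4.1].

## 2. Preliminaries

Write $[uv]_\alpha$ for the $2$-minor with columns $u,v$ and rows $\alpha$, and $\Delta_\alpha(T)$ for a $3$-minor on a triple $T$ of columns. We use the following known facts.

**(K1)** The ideals $I_C$ and $D_C$ are prime over every field, and $I_C^{(2)}=I_C^2+D_C$ [BV].

**(K2)** Let $I$ be the ideal of $2$-minors of two generic columns $x,y$. Every power of $I$ has a linear resolution [ABW], and $I$ is of fiber type [EiH]; see also [BCV]. In particular, the syzygies of the products $[xy]_\alpha[xy]_\beta$, indexed by ordered pairs $(\alpha,\beta)$, are generated by constant syzygies and by the relations
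$$(p_i[xy]_{jk}-p_j[xy]_{ik}+p_k[xy]_{ij})\,[xy]_\beta=0,\qquad p\in\{x,y\}.$$

**(K3)** (Zariski–Nagata, see [E, §3.9].) Elements of $J^{(t)}$ vanish to order at least $t$ at every point of $V(J)$. Also, $f\in J^{(2)}$ if and only if $f$ and its first partial derivatives lie in $J$. The latter holds over any $K$, because the components of $V(J)$ are rational varieties.

**(K4)** A 2-connected outerplanar graph is a cycle with non-crossing chords. A non-outerplanar graph contains a subdivision of $K_4$ or $K_{2,3}$ [CH].

A collapse of a partition of $\operatorname{supp}a$ maps $R_a$ onto a full graded piece of the target. We use this freely to lift elements.

**Lemma 4.** *If $H$ is a graph on $\operatorname{supp}a$, then the kernel of $\rho_H$ on $R_a$ is $(J_H)_a$. In particular, $(I_{uv})_a\subseteq J_H$ whenever $u,v$ are connected in $H$.*

*Proof.* View a monomial as a placement of tokens labelled $1,\dots,m$, with $a_v$ tokens at $v$. The kernel is spanned by differences of placements that have the same tokens in each component. Exchanging two tokens across an edge changes a monomial by an element of $J_H$. No vertex is empty, so these exchanges produce all rearrangements within components. ∎

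For a graph $H$ put
$$Q(H)=\sum_{e,e'\text{ disjoint edges}}I_eI_{e'},\qquad S(H)=\bigcap_{v\in V(H)}J_{H-v}.$$
Then $Q(H)\subseteq S(H)\subseteq J_H^{(2)}$. The second inclusion holds because $\partial/\partial x_{iv}$ preserves $J_{H-v}$.

For a block $B$ we also use $Q(B)$ and $S(B)$ in the variables $y_b$, treating the other $y_C$ as coefficients. We have $\tau_B(J_{H-b})\subseteq J_{B-b}$, so $\tau_BS(H)\subseteq S(B)$.

Let $H=G[\operatorname{supp}a]$. If $f\in(J^{(2)})_a$ and $a_v=1$, then $f=\sum_ix_{iv}\,\partial f/\partial x_{iv}\in J_{H-v}$. Hence
$$f\in(J^{(2)})_a\ \text{ and }\ a=1\text{ on }B\quad\Longrightarrow\quad\tau_Bf\in S(B).\tag{2}$$
If $T$ is a triple in a block of $H$, then two of its vertices remain connected after any one vertex is deleted. By Lemma 4,
$$(D_T)_a\subseteq S(H).\tag{3}$$

Let $d$ be the differential of the Koszul complex on the entries of $y$, and identify $\bigwedge^2$ with the alternating matrices. A $3$-minor and its first derivatives vanish when its three columns are equal. Direct differentiation therefore gives, for a triple $T\subseteq B$ in increasing order,
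$$\omega\Big(\sum_\alpha\Delta_\alpha(T)h_\alpha\Big)=d\Big(\sum_\alpha\bar h_\alpha e_\alpha\Big),\tag{4}$$
where the bar sets every $y_b$ equal to $y$.

Suppose $B=\{1,2,3\}$ and $g\in S(B)$ is linear in each of $y_1,y_2$. Then $g=y_1^{\mathsf T}z(y_3)y_2$, where $z$ is alternating and $z(y)y=0$. Exactness of the Koszul complex and (4) give
$$g\in D_B,\qquad z=\omega(g).\tag{5}$$

**Lemma 5.** *Over any field, if $(W,B)$ is admissible, then $\theta_{W,B}$ vanishes on $J^2$ but not on $J^{(2)}$.*

*Proof.* The map $\tau_B$ kills the minors of edges outside $B$. So in degrees equal to $1$ on $B$, it sends $J^2$ into $Q(B)$. For a triangle, $Q(B)=0$.

For $|B|\ge4$, consider $\omega([b_pb_q]_\alpha[b_{p'}b_{q'}]_\beta h)$ for two disjoint edges. Only terms in which each minor is differentiated once survive. On the diagonal, the derivatives of a minor with respect to its two columns are opposite. Thus each entry is a combination of
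$$\eta(p,p')-\eta(p,q')-\eta(q,p')+\eta(q,q')$$
and the same expression with the edges interchanged, where $\eta(s,s')$ is $1$ for $s<s'$ and $0$ otherwise. Both expressions vanish because the edges do not cross. Hence $\omega(Q(B))=0$.

For $m\ge3$, multiply a $3$-minor on a triple of $B$ by a monomial to reach degree $1$ on all of $W$. By (3) and (4), the result lies in $J^{(2)}$ and is not killed by $\theta_{W,B}$.

For $m=2$, let $b_i'$ be a neighbour of $b_i$ in its branch, and start instead from
$$[b_1b_2'][b_2b_3'][b_3b_1'].\tag{6}$$
After any one vertex of $G[W]$ is deleted, the two columns of some factor remain connected. So every homogeneous multiple of (6) with support $W$ lies in $S(G[W])$. Finally, $\tau_B$ does not kill (6). ∎

## 3. Reduction to blocks

**Lemma 6.** *Let $a$ be positive on $V(H)$ and let $f\in S(H)_a$. If $\tau_Bf=0$ for every block $B$, then $f\in Q(H)$.*

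*Proof.* Induct on the number of blocks. If there are none, $S(H)=0$. Otherwise choose a block $B$ and $v\in B$ such that $A=B-v$ contains no cut vertex. Put $H'=H-A$, and let $\pi$ send $x_u$ to $x_v$ for $u\in A$.

The element $\pi f$ satisfies the hypotheses for $H'$, so it lies in $Q(H')$. Lift it to an element of degree $a$ in the ideal generated by $Q(H')$. This lift lies in $S(H)$ and is killed by $\tau_B$. After subtracting it we may assume $\pi f=0$, so $f\in J_B$ by Lemma 4.

We also have $f\in J_{H-v}=J_A+J_{H-B}$, and $J_A\subseteq J_B$. Ideals in disjoint sets of variables intersect in their product. Therefore
$$f\in J_A+(J_B\cap J_{H-B})=J_A+J_BJ_{H-B}.$$
The last summand lies in $Q(H)$ and is killed by $\tau_B$, so we may assume $f\in J_A$. By Lemma 4, $\tau_Bf=0$ means $f\in J_{H'}$. Hence $f\in J_A\cap J_{H'}=J_AJ_{H'}\subseteq Q(H)$. ∎

## 4. Two-connected graphs

**Lemma 7.** *Let $B$ be 2-connected with at least four vertices, and let $a$ be positive on $B$.*

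1. *For every triple $T\subseteq B$, we have $S(B)_a=(Q(B)+D_T)_a$.*
2. *If $B$ is not outerplanar and $\operatorname{char}K\neq2$, then $S(B)_a=Q(B)_a$.*
3. *If $B$ is outerplanar, the kernel of $\omega$ on $S(B)_a$ is $Q(B)_a$.*

*Proof.* We call the columns $x_v$ and work in degree $a$. Let $Q^*$ be the ideal $Q$ of the complete graph on $B$, and put $L=Q^*+D_B$.

**Step 1: $S(B)_a\subseteq L$.** Let $f\in S(B)_a$. By (K1), $f\in I_B^2+D_B$. Thus, modulo $L$, it is a sum of terms $[vu]_\alpha[vw]_\beta h$ with $h$ a monomial.

For every $p\notin\{u,v,w\}$, the monomial $h$ contains a variable $x_{lp}$, and
$$x_{lp}I_{vw}\subseteq I_{vp}+I_{wp}.$$
This first lets us eliminate the terms with $u=w$. It then lets us replace $w$ by $p$ modulo $Q^*$, and likewise $u$ by $p$. Hence
$$f\equiv\sum_vf_v\pmod L,\qquad f_v=\sum_{\alpha,\beta}[vu]_\alpha[vw]_\beta h_{\alpha\beta},$$
where for each $v$ we have fixed one pair $u\ne w$ in $B-v$.

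Let $\sigma$ send $x_v$ to $x$ and all other columns to $y$. It kills $f$, $L$, and $f_{v'}$ for $v'\ne v$. So it kills $f_v$, and $(\sigma h_{\alpha\beta})$ is a syzygy as in (K2).

Fix $p\notin\{u,v,w\}$. In the degree of $h_{\alpha\beta}$, the kernel of $\sigma$ lies in $\sum_{q\ne v}I_{pq}$ by Lemma 4. Moreover $I_{vu}I_{vw}I_{pq}\subseteq Q^*$. Thus $f_v$ modulo $L$ depends only on the syzygy, and it suffices to treat multiples of the generators in (K2).

* A constant syzygy gives $\sum c_{\alpha\beta}[vu]_\alpha[vw]_\beta$. This vanishes on matrices of rank at most $2$, where $x_v\wedge x_u$ and $x_v\wedge x_w$ are multiples of one decomposable vector. So it lies in $D_B$.
* In a linear syzygy, lift the coefficient vector $x$ to $x_v$, or $y$ to $x_p$. The result is zero or a multiple of a $3$-minor.

Hence $f_v\in L$ for every $v$.

**Step 2: proof of part 1.** Call a pairing $uv|wp$ of four distinct vertices *linked* if there are disjoint paths from $u$ to $v$ and from $w$ to $p$. In that case $(I_{uv}I_{wp})_a\subseteq Q(B)$, by Lemma 4 applied to each path.

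By Menger's theorem there are two disjoint paths from $\{u,v\}$ to $\{w,p\}$. So for each pairing, one of the other two is linked. Consequently at least two of the three pairings of any four vertices are linked. The expression
$$[uv]_\alpha[wp]_\beta-[uw]_\alpha[vp]_\beta+[up]_\alpha[vw]_\beta$$
vanishes in rank at most $2$ by the Plücker relation, so it lies in $D_B$. Thus $L_a\subseteq Q(B)+D_B$.

Expansion along the last column gives
$$\Delta_\alpha(u,v,w)\,x_{lp}-\Delta_\alpha(u,v,p)\,x_{lw}\in I_{uv}I_{wp}.\tag{7}$$
On a four-element set $F$, the pairs of two linked pairings form a 4-cycle. Applying (7) along this cycle yields, for all $p,w\in F$ and in degree $a$,
$$\Delta_\alpha(F-p)\,x_{lp}h\equiv\pm\Delta_\alpha(F-w)\,x_{lw}h\pmod{Q(B)},\tag{8}$$
with a sign independent of $l$ and $h$. So $(Q(B)+D_T)_a$ does not depend on $T$, and it contains $L_a$. Together with Step 1 and (3), this proves part 1.

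**Step 3: proof of part 2.** There are four vertices $1,2,3,4$ with all three pairings linked. In a subdivided $K_4$, take the four vertices of degree three. In a subdivided $K_{2,3}$, take one vertex of degree three and an interior vertex of each of the three paths. By (7), modulo $Q(B)$,
$$\Delta_\alpha(1,2,3)x_{l4}h\equiv\Delta_\alpha(1,2,4)x_{l3}h\equiv\Delta_\alpha(1,3,4)x_{l2}h\equiv\Delta_\alpha(1,3,2)x_{l4}h.$$
The last term is the negative of the first. Hence $(D_{\{1,2,3\}})_a\subseteq Q(B)$, and part 1 applies.

**Step 4: proof of part 3.** We saw in Lemma 5 that $\omega(Q(B))=0$. Take $T=\{b_1,b_2,b_3\}$. We claim that $\Delta_\alpha(T)h$ modulo $Q(B)$ depends only on $\bar h$.

By Lemma 4, it suffices to check exchanges of tokens of $h$ along the path $b_4,\dots,b_r$, and between $p=b_4$ and a vertex $w\in T$. The first kind changes the product by an element of $Q(B)$, because $\Delta_\alpha(T)\in I_{b_1b_2}$. For the second kind, (8) gives
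$$\Delta_\alpha(T)\,x_{lp}x_{l'w}h'\equiv\pm\Delta_\alpha(T+p-w)\,x_{lw}x_{l'w}h',$$
which is symmetric in $l,l'$. This proves the claim.

Now suppose $\omega$ kills $\sum\Delta_\alpha(T)h_\alpha$. By (4) and Koszul exactness, $\sum\bar h_\alpha e_\alpha$ is a boundary. By the claim, $\sum\Delta_\alpha(T)h_\alpha$ is then congruent to a combination of $4$-minors on $b_1,\dots,b_4$. These lie in $I_{b_1b_2}I_{b_3b_4}\subseteq Q(B)$ by Laplace expansion. ∎

## 5. A membership test for $J^2$

In Sections 5 and 6, assume $m=2$ or $\operatorname{char}K\ne2$.

**Proposition 8.** *Let $f\in(J^{(2)})_a$ and $W=\operatorname{supp}a$. Then $f\in J^2$ if and only if $\theta_{W,B}f=0$ for every admissible $(W,B)$ with $a=1$ on $B$.*

*Proof.* Necessity is Lemma 5. For sufficiency, let $H=G[W]$. Form $\tilde H$ by replacing each $v$ by a clique of $a_v$ copies, and joining all copies of adjacent vertices. Let $\pi$ identify the copies of each vertex. Then $\pi Q(\tilde H)\subseteq J^2$.

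*First we find a multilinear $\tilde f\in S(\tilde H)$ with $\pi\tilde f=f$.* Start with any multilinear lift. For a vertex $z$ of $\tilde H$, let $\sigma_z$ collapse the components of $\tilde H-z$ and send $x_z$ to a new vector $x$. By Lemma 4, we need $\sigma_z\tilde f=0$ for all $z$. If $z$ is the only copy of $v$, this holds because $f\in J_{H-v}$.

Suppose $v$ has copies $z_1,\dots,z_n$ with $n\ge2$. Deleting one copy disconnects nothing. Let $y$ be the vector of the component of $v$, and put $g_k=\sigma_{z_k}\tilde f$. Then
$$g_k|_{x=y}=\rho_Hf=0,\qquad\sum_kg_k=\sum_ix_i\,\rho_H(\partial f/\partial x_{iv})=0.$$
By the first equation, $g_k\in I_{xy}$. For each $k\ge2$, subtract from $\tilde f$ a multilinear element of $I_{z_kz_1}$ whose image under $\sigma_{z_k}$ is $g_k$. This changes neither $\pi\tilde f$ nor $\sigma_z\tilde f$ for $z\notin\{z_1,z_k\}$. Afterwards $g_2=\dots=g_n=0$, so $g_1=0$ by the second equation. Doing this for every $v$ gives the required lift.

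*Next we treat each block $B$ of $\tilde H$.* We know that $\tau_B\tilde f\in S(B)$, which is zero for a bridge. Let $|B|\ge3$.

* Suppose $B$ contains a copy of some $v$ with $a_v\ge2$. Then it contains two copies $z_1,z_2$, and neither is a cut vertex. By Lemma 7(1) or (5), $\tau_B\tilde f\in Q(B)+D_T$ for a triple $T$ containing $z_1,z_2$. Note that $\pi D_T=0$.
* Otherwise $B$ is a block of $H$ on which $a=1$, and $\tau_B\tilde f=\tau_Bf$. We claim that this lies in $Q(B)$. If $(W,B)$ is admissible, use the hypothesis and Lemma 7(3). If it is not admissible and $|B|\ge4$, use Lemma 7(2), or Lemma 7(1) when $m=2$. In the remaining case $m=2$ and $B$ is a triangle with a one-vertex branch $b$. Then $S(B)$ is generated by the product of the three minors, while $\tau_Bf$ is linear in $y_b$. So $\tau_Bf=0$.

In each case, lifting and (3) give a multilinear $h_B\in I_B\cap S(\tilde H)$ with $\tau_Bh_B=\tau_B\tilde f$ and $\pi h_B\in J^2$. For a different block $B'$ we have $\tau_{B'}I_B=0$. Lemma 6 now gives $\tilde f-\sum_Bh_B\in Q(\tilde H)$. Apply $\pi$. ∎

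## 6. Proof of Theorem 1

For an admissible pair write $\theta=\theta_{W,B}$, and let $\rho$ be the collapse of its parts.

**The ideals $\mathfrak q_{W,B}$ are primary.** The map $\theta$ is a differential operator of order at most two followed by $\rho$. Hence $\mathfrak q_{W,B}$ contains $\mathfrak m_v$ for $v\notin W$, $\mathfrak m_b^2$ for $b\in B$, and $(\sum_CI_{C\setminus B})^3$. By Lemma 5 it is a proper ideal containing $J^2$.

A homogeneous $u\notin P_{W,B}$ involves only columns in $W\setminus B$, and $\rho(u)\ne0$. The Leibniz rule gives
$$\sum_{j=0}^3(-1)^j\binom3j\rho(u)^{3-j}\,\theta(u^jh)=0\qquad\text{for all }h.$$
Applying this to the multiples of a homogeneous $f$ shows that $uf\in\mathfrak q_{W,B}$ implies $f\in\mathfrak q_{W,B}$. Associated primes of homogeneous ideals are homogeneous, so $\mathfrak q_{W,B}$ is $P_{W,B}$-primary.

**Annihilators.** Since $\rho(J)=0$, the Leibniz rule also gives
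$$\theta(gf)=\rho(g)\,\theta(f)\qquad(f\in J^{(2)},\ g\text{ of degree }0\text{ on }B).\tag{9}$$
Call a homogeneous $f\in J^{(2)}$ a *witness* for $(W,B)$ if $\theta f\ne0$ and its degree is $1$ on $B$, at least $2$ on $W\setminus B$, and $0$ elsewhere. For a witness, Proposition 8 and (9) show the following.

* For homogeneous $g$ supported in $W\setminus B$, we have $gf\in J^2$ if and only if $\rho(g)=0$.
* For $b\in B$, we have $\mathfrak m_bf\subseteq J^2$.
* For $v\notin W$, the only blocks that can enter the test for $x_{lv}f$ are $B$ and $B+v$.

Therefore $(J^2:f)\subseteq P_{W,B}$. Equality holds if and only if $\mathfrak m_vf\subseteq J^2$ for all $v\notin W$, that is, if and only if
$$\theta_{W+v,B'}(x_{lv}f)=0\quad\text{for every extending }v\text{ and every }l.\tag{10}$$

**Claim.** *An admissible pair has a witness satisfying (10) if and only if it is essential.*

Let $f$ be such a witness.

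*Suppose $|B|\ge4$.* By (2), (3), Lemma 7(1) and Proposition 8, we may change $f$ modulo $J^2$ so that $f\in D_T$ for a triple $T\subseteq B$. By (4), condition (10) says that $z=\theta f\ne0$ vanishes when the vectors of the parts joined by $v$ are identified. So $v$ joins at least two parts. The only possible bare part is $B$ itself, and (E1) follows. If $\Gamma\ne\emptyset$, then $B$ is a bare part. In that case $z$ is a Koszul cycle of degree $|B|-2$ in $y$ which vanishes at $y=y_C$ for each $C\in\Gamma$. This gives (E2).

*Suppose $|B|=3$.* Let $k$ be the number of bare parts, and put $g=\tau_Bf\in S(B)$.

If $v$ extends with $B'=B$, then $g$ vanishes when the joined parts are identified. So $v$ joins at least two parts, at most one of which is a branch, and (E1) holds for $v$.

If $B'=B+v$, then $v$ joins all three branches, and (E1) is automatic for $k\le1$. For $k\ge2$, by (5) we may assume $f\in D_B$, and $\omega(g)\ne0$. By (4) and (10), $\omega(g)$ vanishes when $y$ is identified with the vectors of the remaining parts joined by $v$. So there is at least one such part, and (E1) holds.

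If $\Gamma\ne\emptyset$, then $k\ge1$, and each $C\in\Gamma$ is disjoint from $B$. The last two paragraphs and (5) show that $g$ vanishes at $y_b=y_C$ for some bare $b$. Regard $g$ as a function of the $k$ bare vectors, over the field generated by the other variables. It is a nonzero alternating $k$-form. Its kernel contains $3-k+|\Gamma|$ generic vectors, namely those of the non-bare branches and of $\Gamma$. Hence $k\le m-(3-k+|\Gamma|)$, which is (E2).

*Conversely, let the pair be essential.* Choose $f_0$ as follows.

* If $m=2$, take (6).
* If $m\ge3$ and $|B|=3$, take a $(3+|\Gamma|)$-minor whose columns are $B$ and one vertex from each $C\in\Gamma$. It exists by (E2).
* If $|B|\ge4$, use (E2) to choose a nonzero Koszul cycle $z(y)$ of degree $|B|-2$ vanishing at each $y_C$, $C\in\Gamma$. Clear denominators and take a nonzero homogeneous component. Write $z=d(\sum\bar h_\alpha e_\alpha)$. Put $f_0=\sum\Delta_\alpha(T)h_\alpha$, where the lifts $h_\alpha$ have a common degree, equal to $1$ on $B\setminus T$ and $0$ on $T$.

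Multiply $f_0$ by $\prod_{w\in W\setminus B}x_{1w}^2$. For each pair of non-bare parts, also multiply by a $2$-minor with one column in each part, both outside $B$. The result $f$ is a witness, by (3), (4) and the proof of Lemma 5.

If an extending $v$ joins two non-bare parts, the corresponding minor collapses to zero, so (10) holds. Otherwise $v$ joins a bare part and some $C\in\Gamma$, and (10) holds by the choice of $f_0$, using (4) and (5). This proves the Claim.

**Conclusion.** By the Claim, each essential pair gives an associated prime of $J^{(2)}/J^2$. The associated primes of this module are exactly the embedded primes of $J^2$.

Conversely, let $P=(J^2:f)$ be prime, with $f\in J^{(2)}$ homogeneous. Put $U=\{v:\mathfrak m_v\not\subseteq P\}$. Multiplying $f$ by variables outside $P$ does not change $(J^2:f)$, so we may assume that its degree is at least $2$ on $U$. Let $W$ be its support.

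By Proposition 8, $\theta_{W,B}f\ne0$ for some admissible pair, and $B\cap U=\emptyset$. By (9), $W\setminus B\subseteq U$. So $U=W\setminus B$, and $f$ is a witness satisfying (10). Thus $(W,B)$ is essential, $P=P_{W,B}$, and $f\notin\mathfrak q_{W,B}$.

The last assertion shows that the module $(J^{(2)}\cap\bigcap_{\text{essential}}\mathfrak q_{W,B})/J^2$ has no associated prime. It is therefore zero. ∎

**Proof of Corollary 2.** For $m=2$ there are no bare parts, and $v\notin W$ fails to be extending exactly when it has neighbours in two branches. This gives the first assertion. An admissible pair yields an induced net, formed by the $b_i$ and $b_i'$ in (6). Conversely, an induced net and its triangle form an admissible pair. Apply Theorem 1 and Lemma 5. ∎

## 7. Proof of Theorem 3

An induced cycle gives an admissible pair when $m\ge3$, and an induced net gives one when $m=2$. Lemma 5 therefore proves the necessity statements.

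For sufficiency we may assume $K$ algebraically closed, since field extension is faithfully flat and $J$ stays radical. Put $\mathbb P=\mathbb P^{m-1}$.

A $0$-regular vector bundle $F$ on $\mathbb P$ satisfies $H^q(F(-n))=0$ for $q\ge\max(1,n)$. It has a resolution whose $i$-th term is a sum of copies of $\mathcal O(-i)$ [L, §1.8]. Tensoring this resolution with another $0$-regular bundle $F'$ shows:
$$F\otimes F'\text{ is }0\text{-regular, and }H^0(F)\otimes H^0(F')\to H^0(F\otimes F')\text{ is onto.}\tag{11}$$

**Lemma 9.** *Let $F$ be a vector bundle on $\mathbb P$ with $F(-\mu)$ $0$-regular, where $\mu\ge0$. Let $\mathcal I$ be the ideal sheaf of the diagonal in $\mathbb P\times\mathbb P$, and $p$ the second projection. Put $A_j=p_*(\mathcal I^j\cdot(F\boxtimes\mathcal O))$ for $0\le j\le\mu$, and $A_{\mu+1}=0$.*

*Then the $A_j$ are subbundles of $A_0=H^0(F)\otimes\mathcal O$. For $M_j=A_j/A_{j+1}$, the bundle $M_j(j)$ is $0$-regular. With $I$ as in (K2), the map*
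$$(I^j)_{(j,j)}\otimes H^0(F(-j))\to H^0(M_j(j))$$
*is onto.*

*Proof.* By (K2), the sheaf $\mathcal I^j\cdot(F\boxtimes\mathcal O(j-s))$ has a resolution whose $i$-th term is a sum of bundles
$$F(-j-\alpha)\boxtimes\mathcal O(-s-\beta),\qquad\alpha,\beta\ge0,\quad\alpha+\beta=i.$$
By Künneth, this term has no cohomology in degrees at least $\max(1,\,i+\max(s,0))$. So the sheaf has no cohomology in degrees at least $\max(1,s)$. For $s=0$ it also follows that all its sections come from the $0$-th term.

Taking $s\ll0$ shows that the higher direct images under $p$ vanish. Hence $A_j(j)$ is $0$-regular, and $(I^j)_{(j,j)}\otimes H^0(F(-j))$ maps onto $H^0(A_j(j))$. Also, $A_0/A_j$ is filtered by the bundles $F\otimes\operatorname{Sym}^i\Omega$ with $i<j$, so it is locally free. The assertions on $M_j$ follow from the cohomology sequence of $0\to A_{j+1}\to A_j\to M_j\to0$. ∎

We now formulate a statement that is suited to induction. On $\mathbb P^V$, let $\mathcal I_e$ be the sheaf associated with $I_e$. For $U\subseteq V$, the ideal $\mathcal D_U=\sum_{e\cap U=\emptyset}\mathcal I_e$ defines a partial diagonal, which is smooth and irreducible. For $c\in\mathbb N^V$ and $t\in\mathbb Z$ put
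$$\mathcal S_{c,t}=\bigcap_{U\subseteq V}\mathcal D_U^{\,t-c(U)},\qquad c(U)=\sum_{v\in U}c_v,$$
where non-positive powers mean $\mathcal O$.

Let $F_v$ be vector bundles with $F_v(-c_v)$ $0$-regular, and put $F=\boxtimes_vF_v$. Call $v$ *tight* if $F_v=\mathcal O(c_v)$. For $k\in\mathbb N^{E(G)}$ put $k(v)=\sum_{e\ni v}k_e$. Let $N_k\subseteq H^0(F)$ be spanned by the products of $k_e$ minors from each edge $e$ with a section of $\boxtimes_vF_v(-k(v))$.

**Proposition 10.** *Assume that $G$ is a forest, or that $m=2$ and $G$ is a block graph in which each block has at most two vertices that are cut vertices or are not tight. Then*
$$H^0(\mathcal S_{c,t}F)=\sum_kN_k,$$
*where $k$ runs over the vectors with $\sum_ek_e\ge t$ and $k(v)\le c_v$ for all $v$.*

*Proof.* The inclusion $\supseteq$ holds because at most $c(U)$ of the minors involve $U$. For $\subseteq$, induct on $|V|$. If there are no edges, then $\mathcal D_\emptyset=0$ and the claim is clear. Let $f\in H^0(\mathcal S_{c,t}F)$. Primes will denote objects on the smaller graph.

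**Case 1: $G$ has a leaf $u$, with neighbour $v$.** Put $\mu=\min(c_u,c_v)$ and apply Lemma 9 to $F_u$, placing the $A_j$ on the factor $v$. Let $F^\circ=\boxtimes_{w\ne u}F_w$, so that $f$ is a section of $A_0\otimes F^\circ$.

Suppose $f$ is a section of $A_j\otimes F^\circ$ with $j\le\mu$. We show that subtracting an element of $\sum N_k$ moves it into $A_{j+1}\otimes F^\circ$. Since $A_{\mu+1}=0$, this suffices.

On $G-u$ use the data
$$F_v'=M_j\otimes F_v,\qquad c_v'=c_v-j,\qquad t'=t-j,$$
leaving the other vertices unchanged. By (11), $F_v'(-c_v')$ is $0$-regular. The hypothesis on blocks persists, because $v$ was a cut vertex of $G$ if it lies in a block of $G-u$.

We claim that the image $\bar f\in H^0(F')$ of $f$ is a section of $\mathcal S'_{c',t'}F'$. Fix $U\subseteq V-u$ and put $\mathcal L=(\mathcal D'_U)^{t'-c'(U)}$.

* If $v\in U$, the condition on $f$ for $U$ gives $f\in\mathcal LF$.
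* If $v\notin U$ and $j=\mu$, the condition for $U+u$ (when $\mu=c_u$) or for $U+v$ (when $\mu=c_v$) gives $f\in\mathcal LF$.
* If $v\notin U$ and $j<\mu$, then $f\in(\mathcal D'_U+\mathcal I_{uv})^{t-c(U)}F\subseteq(\mathcal L+\mathcal I_{uv}^{j+1})F$.

In every case, the image of $f$ in $(A_0/A_{j+1})\otimes F^\circ$ vanishes on the subscheme defined by $\mathcal L$. Since $M_j$ is a subbundle of $A_0/A_{j+1}$, so does $\bar f$. This proves the claim.

By induction, $\bar f\in\sum N'_{k'}$. For $k'(v)\le c_v-j$, (11) gives
$$H^0(F'_v(-k'(v)))=H^0(M_j(j))\cdot H^0(F_v(-j-k'(v))).$$
By Lemma 9, $N'_{k'}$ is therefore the image of $N_k\subseteq H^0(A_j\otimes F^\circ)$, where $k$ extends $k'$ by $k_{uv}=j$. This $k$ satisfies the required inequalities, so we can subtract a lift of $\bar f$.

**Case 2: $G$ has edges but no leaf.** Then $m=2$, and there is a block with at least three vertices and at most one cut vertex. It contains distinct non-cut vertices $u,w$ with $w$ tight. Vector bundles on $\mathbb P^1$ split, so we may assume $F_u=\mathcal O(a_u)$ with $a_u\ge c_u$.

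Suppose $f=[uw]^ig$ with $i\le\min(c_u,c_w)$, starting from $i=0$. For $U\subseteq V-u-w$ and $s=t-c(U)$, the section $g$ vanishes modulo each of
$$\mathcal D_U^{\,s-i},\qquad\mathcal D_{U+u}^{\,s-c_u},\qquad\mathcal D_{U+u+w}^{\,s-c_u-c_w+i}.\tag{12}$$
The first two statements hold because $[uw]$ has order $1$ and $0$, respectively, along the corresponding diagonals. The third follows from the second. This is immediate if $w$ is isolated in $G-U-u$. Otherwise let $z$ be a neighbour of $w$ there. The neighbours of $w$ form a clique, so $\mathcal D_{U+u}=\mathcal D_{U+u+w}+\mathcal I_{wz}$. Expand $g$ in powers of the difference of the affine coordinates of $w$ and $z$. Only exponents up to $c_w-i$ occur, because $w$ is tight. This gives the third statement.

*If $i<c_u$,* restrict $g$ to $x_w=x_u$. On $G-w$ use
$$F'_u=\mathcal O(a_u+c_w-2i),\qquad c'_u=c_u+c_w-2i,\qquad t'=t-i.$$
The vertex $u$ stays tight if it was tight. By the first and third statements in (12), the restriction is a section of $\mathcal S'_{c',t'}F'$, so it lies in $\sum N'_{k'}$.

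In each product, assign at most $c_u-i$ of the minors at the merged vertex to $u$, and at most $c_w-i$ to $w$. Lift the remaining factor and multiply by $[uw]^i$. This gives an element of $\sum N_k$, and subtracting it makes $f$ divisible by $[uw]^{i+1}$. If $i=c_w$, then $f$ is now zero by degree. Otherwise continue with $i+1$.

*If $i=c_u$,* expand $g$ in monomials of $x_u$. On $G-u$ use $c'_w=c_w-i$, $F'_w=\mathcal O(c'_w)$ and $t'=t-i$. By the second and third statements in (12), every coefficient is a section of $\mathcal S'_{c',t'}F'$. Induction gives $f\in\sum N_k$. ∎

To finish the proof of Theorem 3, let $f\in(J^{(t)})_a$ and $U\subseteq V$. By (K3), $f$ vanishes to order at least $t$ wherever the columns in $U$ are zero and the columns in each component of $G-U$ are proportional. It has degree $a(U)$ in the columns of $U$. So its coefficients with respect to those columns vanish to order at least $t-a(U)$ along the partial diagonal. Thus $f$ is a section of $\mathcal S_{a,t}\mathcal O(a)$.

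Apply Proposition 10 with $c=a$ and all vertices tight. Its hypothesis holds for a net-free block graph, since three cut vertices in one block would give an induced net. Every $N_k$ in the sum lies in $J^t$, so $f\in J^t$. ∎

## 8. Limits of the results

**Characteristic two.** The restriction in Theorem 1 cannot simply be dropped. Let $m=4$, $G=K_4$ and $\operatorname{char}K=2$. Consider the sum of the coefficients of the monomials that correspond to odd permutations. It vanishes on $J^2$, but not on $x_{44}\Delta_{123}(1,2,3)$. That element lies in $J^{(2)}$ and in every $\mathfrak q_{W,B}$.

**Higher powers for $m=2$.** Corollary 2 does not extend to cubes. Take a 5-cycle $b_1,\dots,b_5$ with pendant vertices $b_i'$, and put $f=\prod_i[b_ib'_{i+1}]$, with indices modulo $5$. A factor lies outside a minimal prime $P_W$ only if $b_i\in W$ and $b_{i+1}\notin W$. This happens for at most two $i$, so $f\in J^{(3)}$. Any three disjoint edges include a pendant edge. Hence identifying each $x_{b_i'}$ with $x_{b_i}$ kills the multilinear part of $J^3$, but it does not kill $f$. We do not classify all graphs with $J^t=J^{(t)}$ for every $t$ when $m=2$.
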